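\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\tilde{\widetilde}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\def\qed{{\hfill $\Box$}}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Isolated Hypersurface Singularities\\
and an Elementary Proof\\
\vspace{0.2cm}
of the Nil-Polynomial Criterion}\footnote{{\bf Mathematics Subject Classification:} 32S25, 13H10}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl\noindent
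Fels, Isaev, Kaup and Kruzhilin proved that graded Gorenstein algebras, and with them quasi-homogeneous isolated hypersurface singularities in $\CC^m$, are classified by the linear equivalence classes of their nil-polynomials, and even by the quadratic and cubic parts of these polynomials. We give a short proof of their full theorem. The CR-geometry and the Blaschke normal form of the earlier proofs are replaced by a division of polynomials, and affine homogeneity in the graded case is obtained from one explicit automorphism.
\end{quotation}

\section{Introduction}\label{intro}

Let $V$ be a hypersurface germ with an isolated singularity at the origin of $\CC^m$, and let $F$ generate its ideal in the algebra $\cO_m$ of holomorphic function germs. The {\it moduli algebra}
$$
\cA(V):=\cO_m/(F,\partial F/\partial z_1,\dots,\partial F/\partial z_m)
$$
is local and finite-dimensional. Mather and Yau \cite{MY} showed that, for fixed $m$, it is a complete biholomorphic invariant of $V$. One is thus led to ask for a practical way of telling such algebras apart.

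For quasi-homogeneous singularities, whose moduli algebras are graded and Gorenstein, an answer was found by Fels, Isaev, Kaup and Kruzhilin \cite{FIKK}. They attach to the maximal ideal of a finite-dimensional Gorenstein algebra a {\it nil-polynomial}\, $P$, with graph $S$. According to their Theorem 2.11, if $S$ is affinely homogeneous, and in particular if the algebra is graded, then the algebra is classified by each of the following: $S$ up to affine maps, $S$ up to linear maps, $P$ up to linear maps and scale, and the quadratic and cubic parts of $P$ up to linear maps and a common scale. Their Theorem 3.3 is the resulting criterion for singularities. In this paper we give a new proof of both statements (see Theorems \ref{main1} and \ref{main2}).

The proof has two substantial steps. The first is to show that an equivalence of graphs comes from an isomorphism of algebras. In \cite{FIKK} this is deduced from a description of the CR-automorphisms of a real quadric of codimension two, and Fels and Kaup \cite{FK2} passed from $\CC$ to other fields of characteristic zero by a Lefschetz-type argument. The simplest proof known to us is the algebraic one of Isaev (see \cite{I1}, and \cite{I2} for details). It uses the fact, proved in \cite{FIKK}, that the graphs are in Blaschke normal form. It then shows that linear maps between such normal forms are block-diagonal, and rebuilds the algebra from an auxiliary product on a hyperplane. We need none of this. The defining polynomials of two linearly equivalent graphs divide each other, so they are proportional on the whole algebra, and there their terms of degrees one, two and three give the multiplication at once (see Proposition \ref{linear}).

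The second step is the affine homogeneity of $S$ in the graded case. In \cite{FIKK} it comes from a Lie algebra of vector fields, whose tangency to $S$ is checked by a multi-index computation. In \cite{FK2} these fields are exponentiated one degree at a time. Closest to our argument is Section 4 of \cite{I1}, where one automorphism is taken for each degree and the parameters of their composition are found from a recursive system of equations. We write down the required automorphism in closed form and verify it by applying the Euler derivation (see Proposition \ref{graded}).

Section \ref{section1} contains the whole algebraic argument. It relies on no results from the literature and is valid over every field of characteristic zero. In Section \ref{section2} we pass to singularities as in \cite{FIKK}, quoting the same two classical facts: the Mather--Yau theorem and the Gorenstein property of complete intersections.

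\section{Admissible Algebras and Their\\ Nil-Polynomials}\label{section1}

Let $\FF$ be a field of characteristic zero. As in \cite{FIKK}, a finite-dimensional commutative associative nilpotent $\FF$-algebra $\cN$ is called {\it admissible}\, if $\Ann(\cN):=\{u\in\cN:u\cN=0\}$ has dimension one. We write $\cN^0:=\FF\oplus\cN$ for its unital extension. By nilpotency, the exponential series $u\mapsto e^u$ is a group isomorphism from $(\cN,+)$ onto $(1+\cN,\cdot)$, inverted by the logarithmic series.

We call a linear form $\omega$ on $\cN^0$ {\it admissible}\, if $\omega(1)=0$ and $\omega(\Ann(\cN))\ne0$. For such a form put
$$
f_\omega(u):=\omega(e^u)=\sum_{\ell\ge1}\frac{\omega(u^\ell)}{\ell!}\quad(u\in\cN),\qquad
S_\omega:=\{u\in\cN:f_\omega(u)=0\}.
$$

\begin{definition}\label{defnil}\rm (See \cite{FIKK}.) Let $n:=\dim\cN-1$. A {\it nil-polynomial}\, of $\cN$ is a polynomial $P=f_\omega\circ\varphi$, where $\omega$ is an admissible form and $\varphi:\FF^n\to\cN\cap\ker\omega$ is a linear isomorphism. Its homogeneous components are $P^{[\ell]}(x)=\omega(\varphi(x)^\ell)/\ell!$, $\ell\ge2$. Nil-polynomials $P$, $\tilde P$ on $\FF^n$ are {\it linearly equivalent}\, if $c\,\tilde P(x)\equiv P(Cx)$ for some $c\in\FF^*$ and $C\in\GL(n,\FF)$.
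\end{definition}

Choose $s\in\Ann(\cN)$ with $\omega(s)=1$, and introduce linear coordinates $(x_0,x)\in\FF\times\FF^n$ on $\cN$ by $u=\varphi(x)-x_0s$. Then $e^u=e^{\varphi(x)}-x_0s$, so that
\begin{equation}
f_\omega=P(x)-x_0.\label{graph}
\end{equation}
In these coordinates $S_\omega$ is the graph of $P$. We shall work with $f_\omega$ rather than with $P$ (cf.\ the extended nil-polynomials of \cite{FK1}).

We begin with a known fact (cf.\ Propositions 2.1 and 2.2 of \cite{FIKK}) and supply its proof.

\begin{proposition}\label{forms}\sl Let $\omega$ be an admissible form on $\cN^0$.
\begin{itemize}
\item[\rm(a)] The pairing $(u,v)\mapsto\omega(uv)$ on $\cN^0$ is non-degenerate. Hence every linear form on $\cN^0$ can be written as $u\mapsto\omega(bu)$ with $b\in\cN^0$.
\item[\rm(b)] The hypersurfaces $S_{\omega'}$, with $\omega'$ admissible, are exactly the translates $S_\omega-a$ with $a\in S_\omega$.
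\end{itemize}
\end{proposition}

\noindent{\bf Proof:} (a) Given $u\ne0$, keep multiplying it by elements of $\cN$ for as long as the product can be kept non-zero. By nilpotency this ends with a non-zero multiple $uv\in\Ann(\cN)$, where $v\in\cN^0$. Then $\omega(uv)\ne0$.

(b) The form $\omega'(u)=\omega(bu)$ is non-zero on $\Ann(\cN)$ if and only if $b\notin\cN$, that is, $b=ce^a$ with $c\in\FF^*$ and $a\in\cN$. In this case $\omega'(1)=0$ means that $a\in S_\omega$, and we have $f_{\omega'}(u)=cf_\omega(u+a)$.\qed
\vspace{0.3cm}

Next, we determine all linear equivalences between two such hypersurfaces.

\begin{proposition}\label{linear}\sl Let $\cN$, $\tilde\cN$ be admissible algebras with admissible forms $\omega$, $\tilde\omega$. For a linear bijection $L:\cN\to\tilde\cN$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $L(S_\omega)=S_{\tilde\omega}$,
\item[\rm(b)] $f_{\tilde\omega}\circ L=cf_\omega$ for some $c\in\FF^*$,
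\item[\rm(c)] $f_{\tilde\omega}\circ L$ and $cf_\omega$ have the same terms of degree $\le3$ for some $c\in\FF^*$,
\item[\rm(d)] $L$ is an algebra isomorphism, and $\tilde\omega\circ L=c\,\omega$ on $\cN$ for some $c\in\FF^*$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof:} (a)$\Rightarrow$(b). Regard $g:=f_{\tilde\omega}\circ L$ as a polynomial in $x_0$ and divide it by $f_\omega=P(x)-x_0$. The remainder is $g(P(x),x)$, which vanishes identically by (a). Thus $f_\omega$ divides $g$. By symmetry $f_{\tilde\omega}$ divides $f_\omega\circ L^{-1}$, that is, $g$ divides $f_\omega$. Therefore $g/f_\omega$ is a non-zero constant.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d). Polarizing the terms of degrees one, two and three, we get
$$
\tilde\omega(Lu)=c\,\omega(u),\quad
\tilde\omega(Lu\cdot Lv)=c\,\omega(uv),\quad
\tilde\omega(Lu\cdot Lv\cdot Lw)=c\,\omega(uvw)
$$
for all $u,v,w\in\cN$. Hence $r:=Lu\cdot Lv-L(uv)$ satisfies
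$$
\tilde\omega(r)=c\,\omega(uv)-c\,\omega(uv)=0,\qquad
\tilde\omega(r\cdot Lw)=c\,\omega(uvw)-c\,\omega(uvw)=0.
$$
Since $1$ and the elements $Lw$ span $\tilde\cN^0$, Proposition \ref{forms}(a) gives $r=0$.

(d)$\Rightarrow$(a). We have $f_{\tilde\omega}(Lu)=\tilde\omega(L(e^u-1))=cf_\omega(u)$.\qed
\vspace{0.3cm}

The step (c)$\Rightarrow$(d) is the familiar recovery of the product of a Frobenius algebra from its bilinear and trilinear forms. For nil-polynomials this idea appears in Section 9 of \cite{FK1}, in Proposition 2.8 of \cite{FIKK} and in \cite{I2}.

We now turn to algebras with a {\it grading}, by which we mean a vector space decomposition $\cN=\bigoplus_{j>0}\cN_j$ with $\cN_i\cN_j\subset\cN_{i+j}$. Put $\cN_0:=\FF$ and denote by $u_j$ the component of $u\in\cN^0$ in $\cN_j$. Let $d$ be the largest index with $\cN_d\ne0$. Then $\cN_d$ lies in $\Ann(\cN)$ and so equals it. Consequently, every admissible form $\omega$ yields another admissible form
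$$
\omega_0(u):=\omega(u_d).
$$

\begin{proposition}\label{graded}\sl Let $\cN$ be a graded admissible algebra and $\omega$ an admissible form. Then $\omega\circ\Phi=\omega_0$ for some algebra automorphism $\Phi$ of $\cN^0$.
\end{proposition}

\noindent{\bf Proof:} By Proposition \ref{forms}(a), there is $b\in\cN^0$ with $\omega(u)=\omega_0(bu)$ for all $u$. Taking $u\in\cN_d$ gives $b_0=1$, and taking $u=1$ gives $b_d=0$. We can therefore define $w\in\cN$ and a linear map $\Phi$ by
\begin{equation}
e^{-dw}=\sum_{j=0}^{d-1}\frac{d}{d-j}\,b_j\,,\qquad
\Phi(u):=\sum_{j=0}^d e^{jw}u_j\,.\label{formula}
\end{equation}
The map $\Phi$ is multiplicative because $e^{iw}e^{jw}=e^{(i+j)w}$. It does not change the lowest non-zero component of any element, so it is injective. Thus $\Phi$ is an automorphism.

Let $E(u):=\sum_j ju_j$ be the Euler derivation, and put $D(u):=d\cdot u-E(u)$. Then $\omega_0\circ D=0$, and $E(e^v)=e^vE(v)$ for $v\in\cN$. Applying $D$ to the first identity in (\ref{formula}) and dividing by $d$, we find
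$$
e^{-dw}\bigl(1+E(w)\bigr)=b.
$$
Hence for $u\in\cN_j$ the Leibniz rule gives
$$
D\bigl(e^{(j-d)w}u\bigr)=(d-j)\bigl(1+E(w)\bigr)e^{(j-d)w}u=(d-j)\,b\,\Phi(u).
$$
Applying $\omega_0$, we obtain $(d-j)\,\omega(\Phi(u))=0$. So $\omega\circ\Phi$ vanishes on $\cN_j$ for $j<d$. On $\cN_d$ the map $\Phi$ is the identity, and therefore $\omega\circ\Phi=\omega_0$.\qed

\begin{corollary}\label{homog}\sl If an admissible algebra $\cN$ has a grading, then every $S_\omega$ is affinely homogeneous, that is, the affine bijections of $\cN$ preserving $S_\omega$ act on it transitively.
\end{corollary}

\noindent{\bf Proof:} Proposition \ref{graded} gives $S_\omega=\Phi(S_{\omega_0})$. Since $\dim\cN_d=1$, a change of $\omega$ only rescales $\omega_0$ and does not affect $S_{\omega_0}$. Thus the hypersurfaces of all admissible forms are linearly equivalent. By Proposition \ref{forms}(b), for each $a\in S_\omega$ there is then a linear bijection $L$ with $L(S_\omega)=S_\omega-a$. The map $u\mapsto Lu+a$ preserves $S_\omega$ and takes $0$ to $a$.\qed

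\begin{remark}\rm The automorphisms composed in \cite{I1} are the maps $u\mapsto\sum_j(1-iy)^{-j/i}u_j$ with $y\in\cN_i$. They are the exponentials of the derivations $yE$, for which \cite{I1} refers to \cite{XY}, and they already have the shape of $\Phi$. What removes the recursion is the formula for $w$ in (\ref{formula}). It is suggested by the classical invariance of residues under substitution, as used in Lagrange inversion. Indeed, write $u(t):=\sum u_jt^j$. Then $u_d$ is the residue of $u(t)\,t^{-d-1}\,{\rm d}t$, the map $\Phi$ is the substitution $t\mapsto\tau:=te^{w(t)}$, and $w$ is found by integrating $\tau^{-d-1}\,{\rm d}\tau=b(t)\,t^{-d-1}\,{\rm d}t$.
\end{remark}

We can now prove the criterion. For $\FF=\CC$ the following statement contains Theorem 2.11 of \cite{FIKK}.

\begin{theorem}\label{main1}\sl Let $P,\tilde P\in\FF[x_1,\dots,x_n]$ be any nil-polynomials of admissible algebras $\cN$, $\tilde\cN$, with graphs $S,\tilde S\subset\FF^{n+1}$. Consider the conditions:
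\begin{itemize}
\item[\rm(i)] the algebras $\cN$ and $\tilde\cN$ are isomorphic,
\item[\rm(ii)] an affine bijection of $\FF^{n+1}$ maps $S$ onto $\tilde S$,
\item[\rm(iii)] a linear bijection of $\FF^{n+1}$ maps $S$ onto $\tilde S$,
\item[\rm(iv)] $P$ and $\tilde P$ are linearly equivalent,
\item[\rm(v)] for some $c\in\FF^*$ and $C\in\GL(n,\FF)$ one has
\begin{equation}
c\,\tilde P^{[2]}(x)\equiv P^{[2]}(Cx),\qquad c\,\tilde P^{[3]}(x)\equiv P^{[3]}(Cx).\label{pair}
\end{equation}
\end{itemize}
Then {\rm(i)}$\Leftrightarrow${\rm(ii)} and {\rm(iii)}$\Leftrightarrow${\rm(iv)}$\Leftrightarrow${\rm(v)}. If $S$ or $\tilde S$ is affinely homogeneous, as is the case whenever $\cN$ or $\tilde\cN$ has a grading, then all five conditions are equivalent.
\end{theorem}

\noindent{\bf Proof:} Let $\omega$, $\tilde\omega$ be the forms defining $P$, $\tilde P$. Using (\ref{graph}), we identify $S$ with $S_\omega$ and $\tilde S$ with $S_{\tilde\omega}$.

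(i)$\Rightarrow$(ii). An algebra isomorphism carries $S$ onto the hypersurface of some admissible form on $\tilde\cN^0$. By Proposition \ref{forms}(b) this is a translate of $\tilde S$.

(ii)$\Rightarrow$(i). Let $u\mapsto Lu+a$ be an affine bijection taking $S$ onto $\tilde S$. Since $0\in S$, we have $a\in\tilde S$. By Proposition \ref{forms}(b), $L(S)=\tilde S-a$ is the hypersurface of an admissible form, so $L$ is an algebra isomorphism by Proposition \ref{linear}.

(iii)$\Rightarrow$(iv). If $L$ is a linear equivalence, then $f_{\tilde\omega}\circ L=cf_\omega$ by Proposition \ref{linear}. The linear terms show that $L$ maps $\cN\cap\ker\omega$ onto $\tilde\cN\cap\ker\tilde\omega$. Restricting the identity to $\cN\cap\ker\omega$ gives (iv).

(iv)$\Rightarrow$(v) is trivial.

(v)$\Rightarrow$(iii). Define $L:\tilde\cN\to\cN$ by $(x_0,x)\mapsto(cx_0,Cx)$. By (\ref{pair}), the polynomials $f_\omega\circ L=P(Cx)-cx_0$ and $cf_{\tilde\omega}=c\,\tilde P(x)-cx_0$ have the same terms of degree $\le3$. Proposition \ref{linear} gives $L(\tilde S)=S$.

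Finally, (iii) always implies (ii). If one of the graphs is affinely homogeneous, an affine equivalence can be composed with an affine automorphism of that graph so as to fix the origin, and thus (ii) implies (iii). A grading guarantees homogeneity by Corollary \ref{homog}.\qed

\begin{remark}\rm The homogeneity assumption cannot be dropped. If (i) implies (iii) for all pairs of nil-polynomials of $\cN$, then $S_\omega$ is affinely homogeneous by the proof of Corollary \ref{homog}. Non-homogeneous examples are given in \cite{FK2}, and an infinite series of them in \cite{AZ}.
\end{remark}

We close the section by working out formula (\ref{formula}) in a small case.

\begin{example}\rm Let $\cN^0=\FF[z]/(z^4)$ with $\deg z=1$, and let $\omega$ take the values $0,\gamma,\beta,1$ on $1,z,z^2,z^3$. Then $b=1+\beta z+\gamma z^2$ and $e^w=(1+\frac32\beta z+3\gamma z^2)^{-1/3}$, whence
$$
\Phi(z)=z-\frac{\beta}{2}z^2+\Bigl(\frac{\beta^2}{2}-\gamma\Bigr)z^3,\qquad
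\Phi(z^2)=z^2-\beta z^3.
$$
These two elements form a basis of $\cN\cap\ker\omega$. In this basis the nil-polynomial is $x_1x_2+x_1^3/6$, whatever the values of $\beta$ and $\gamma$.
\end{example}

\section{Application to Quasi-Homogeneous\\ Singularities}\label{section2}

From now on $\FF=\CC$. Let $V$ be a hypersurface germ in $\CC^m$ with an isolated singularity at the origin, and let $\cN(V)$ be the maximal ideal of $\cA(V)$, so that $\cA(V)=\cN(V)^0$. The singularity is {\it quasi-homogeneous}\, if, in suitable holomorphic coordinates, the ideal of $V$ is generated by a polynomial $Q$ that is homogeneous of some degree $q$ when $z_1,\dots,z_m$ are given positive integer weights $p_1,\dots,p_m$. We use two classical results.

\begin{itemize}
\item[(A)] (See \cite{MY}.) Two hypersurface germs in $\CC^m$ with isolated singularities are biholomorphically equivalent if and only if their moduli algebras are isomorphic as $\CC$-algebras.
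\item[(B)] (See \cite{B} or Chapter 21 of \cite{E}.) If a proper ideal $I\subset\cO_m$ of finite codimension is generated by $m$ elements, then $\cO_m/I$ is Gorenstein, that is, the annihilator of its maximal ideal has dimension one.
\end{itemize}

The following consequence of (B) is standard.

\begin{proposition}\label{sing}\sl If the singularity of $V$ is quasi-homogeneous and $\cN(V)\ne0$, then $\cN(V)$ is admissible and has a grading.
\end{proposition}

\noindent{\bf Proof:} Let $J\subset\cO_m$ be the ideal generated by the derivatives $\partial Q/\partial z_i$. Euler's identity $qQ=\sum_i p_iz_i\,\partial Q/\partial z_i$ shows that $\cA(V)=\cO_m/J$. This local algebra is finite-dimensional, so $\cN(V)$ is nilpotent, and by (B) it is admissible. For large $k$ the algebra $\cA(V)$ is the quotient of $\CC[z_1,\dots,z_m]$ by the ideal generated by the $\partial Q/\partial z_i$ and all monomials of degree $k$. These generators are weighted homogeneous, so the weights induce a grading on $\cN(V)$.\qed
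\vspace{0.3cm}

We arrive at Theorem 3.3 of \cite{FIKK}.

\begin{theorem}\label{main2}\sl Suppose that the hypersurface germs $V$, $\tilde V$ in $\CC^m$ have quasi-homogeneous isolated singularities, with $\cN(V)\ne0$ and $\cN(\tilde V)\ne0$. For any nil-polynomials $P,\tilde P\in\CC[x_1,\dots,x_n]$ of $\cN(V)$, $\cN(\tilde V)$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $V$ and $\tilde V$ are biholomorphically equivalent,
\item[\rm(ii)] $c\,\tilde P(x)\equiv P(Cx)$ for some $c\in\CC^*$ and $C\in\GL(n,\CC)$,
\item[\rm(iii)] identities {\rm(\ref{pair})} hold for some $c\in\CC^*$ and $C\in\GL(n,\CC)$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof:} By (A), condition (i) holds if and only if $\cN(V)$ and $\cN(\tilde V)$ are isomorphic. By Proposition \ref{sing} these algebras are admissible and graded, so all five conditions of Theorem \ref{main1} are equivalent for them.\qed

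\end{document}
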